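\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\cdim}{cdim}

\title{Covering Costs and the Faithfulness of Cantor Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of covering sets is faithful to a notion of dimension if restricting covers to that family changes the dimension of no set. Nandakumar, Pulari and Akhil proved that the coverings generated by a computable Cantor series expansion are faithful to Hausdorff dimension exactly when they are faithful to constructive dimension.

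We give a short, elementary proof of this theorem. It examines a single quantity, the cost of covering one dyadic interval by Cantor intervals. If this cost is small, substituting covers gives both kinds of faithfulness. If it is not, the cost itself prescribes the binary digits of a compact set on which both kinds fail. The proof needs no Kolmogorov complexity, oracles or point-to-set principle, and it is independent of the log-limit condition. One further calculation recovers the log-limit characterisation of faithfulness at both levels.
\end{abstract}

\section{Introduction}

\subsection{Faithfulness of coverings}

Each way of expanding real numbers into digits comes with a family $\Phi$ of cylinder intervals. When a set is described by its digits, it is convenient to compute its dimension using only covers from $\Phi$. The family is called \emph{faithful} if this always gives the Hausdorff dimension. Besicovitch \cite{Besicovitch} shows that the dyadic intervals are faithful.

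In a Cantor series expansion \cite{Cantor}, the base changes from digit to digit according to a sequence $Q=\{n_k\}_{k\in\N}$. Albeverio, Ivanenko, Lebid and Torbin \cite{AILT} show that the resulting family $\Phi_Q$ is faithful if and only if $Q$ satisfies the \emph{log-limit condition}
\begin{equation}\label{eq:loglimit}
\lim_{k\to\infty}\frac{\log n_k}{\log(n_1n_2\cdots n_{k-1})}=0.
\end{equation}
See Torbin and Voloshyn \cite{TV} for recent applications of this criterion.

\subsection{Faithfulness at the constructive level}

Constructive dimension, introduced by Lutz \cite{Lutz}, is an effective form of Hausdorff dimension which can be positive even on a single point. It is unaffected by a change of integer base \cite{HM}, but it can change on passing to continued fractions \cite{NAV}. Nandakumar, Pulari and Akhil \cite{NPA} define faithfulness for constructive dimension, and prove that for computable $Q$ it is equivalent to faithfulness for Hausdorff dimension.

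The extended version of their paper has two routes to this equivalence. Both rest on a Kolmogorov complexity characterisation of constructive $\Phi$-dimension and on a $\Phi$-dimensional version of the point-to-set principle of J.~Lutz and N.~Lutz \cite{LL}. The first route shows separately that each kind of faithfulness is equivalent to \eqref{eq:loglimit}, using Martin-L\"of random sequences and symmetry of information. The second avoids \eqref{eq:loglimit} by constructing sequences whose complexity relative to one oracle tracks that of a given sequence relative to another.

\subsection{Our Results}

We prove the equivalence (Theorem~\ref{thm:equivalence}) directly from the definitions. Let $c_t(m)$ be, up to a constant factor, the least value of $\sum|U|^t$ over covers of an interval of length $2^{-m}$ by Cantor intervals of a common level. We show that each kind of faithfulness amounts to the bound $c_t(m)=O(2^{-sm})$ for all $0<s<t<1$.

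The main observation is that halving an interval divides its cost by a factor between $1$ and $2$. Hence there is a binary tree with about $1/c_t(m)$ nodes at depth $m$. The set of reals given by its paths always has $\Phi_Q$-dimension at least $t$. If the bound fails for $s$, the levels of the tree are covers witnessing that its dimension is at most $s$. The tree is computable from $Q$, so the same set serves at both levels. No subsequence of $Q$ has to be selected, and no errors accumulate over stages.

Evaluating $c_t$ then shows that the bound is equivalent to \eqref{eq:loglimit}. This gives the characterisations of \cite{AILT} and \cite{NPA} together (Theorem~\ref{thm:loglimit}). The general theory of $\Phi$-dimension developed in \cite{NPA} is neither used nor reproved here.

Several of our ingredients are known. Substitution of covers is how sufficiency is proved in \cite{AILT}, and necessity is proved there by applying the mass distribution principle (see \cite{Falconer}) to a set whose digits are restricted along a sparse subsequence. The counterexamples in \cite{NPA} use blocks of binary zeros followed by free digits. Balka and Keleti \cite[Section~3]{BK} use sets of the same kind to study Hausdorff dimension with restricted diameters. Building a Cantor set to fit a given gauge function is a classical idea (see Dvoretzky \cite{Dvoretzky}). Our contribution is to take the covering cost itself as the gauge, so that one short argument settles the classical and the constructive question.

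\subsection{Organisation of the paper}

Section~\ref{sec:prelim} recalls the definitions and the standard facts about them. Section~\ref{sec:equivalence} introduces the cost function and proves the equivalence. Section~\ref{sec:loglimit} derives the log-limit characterisation, and Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work in $[0,1]$. Logarithms are to base $2$, and $\N=\{1,2,\dots\}$. The diameter of a set $U$ is $|U|$, with $|\emptyset|=0$. For $s>0$, the \emph{$s$-cost} of a countable collection $\UU$ of sets is $\sum_{U\in\UU}|U|^s$. We write $|w|$ for the length of a binary string $w$ and $\lambda$ for the empty string.

\subsection{Cantor coverings}

Throughout, $Q=\{n_k\}_{k\in\N}$ is a sequence of integers $n_k\ge2$. Put $N_0=1$ and $N_k=n_1n_2\cdots n_k$, so that $N_k\ge 2^k$.

\begin{definition}[Cantor coverings \cite{AILT}]
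The \emph{Cantor intervals of level $k\ge0$} are the intervals $[a/N_k,(a+1)/N_k]$ for integers $0\le a<N_k$. The family of all Cantor intervals is denoted by $\Phi_Q$.
\end{definition}

Algorithms refer to such an interval by the pair $(k,a)$. Taking every $n_k=2$ gives the family $\Phi_B$ of \emph{dyadic intervals}. Note that an interval of length $\ell$ meets at most $\ell N_k+2$ Cantor intervals of level $k$.

\subsection{Hausdorff and constructive $\Phi$-dimension}

\begin{definition}[Nandakumar, Pulari and Akhil \cite{NPA}]
An \emph{$s$-null $\Phi$-cover} of $\F\subseteq[0,1]$ is a sequence $(\UU_r)_{r\in\N}$ of countable subcollections of $\Phi$ such that each $\UU_r$ covers $\F$ and has $s$-cost at most $2^{-r}$. It is \emph{effective} if $\UU_r$ is computably enumerable uniformly in $r$. Define
\begin{align*}
\dim_\Phi(\F)&=\inf\{s>0:\F\text{ has an $s$-null $\Phi$-cover}\},\\
\cdim_\Phi(\F)&=\inf\{s>0:\F\text{ has an effective $s$-null $\Phi$-cover}\}.
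\end{align*}
\end{definition}

Members of $\UU_r$ have diameter at most $2^{-r/s}$. So $\dim_\Phi$ agrees with the usual definition through $\delta$-covers, and our inclusion of the level-$0$ interval in $\Phi_Q$ has no effect. An $s$-null cover is $t$-null for every $t>s$, so rational exponents suffice. A cost bound $C2^{-r}$ is as good as $2^{-r}$, since we can shift $r$ by a constant.

The \emph{Hausdorff dimension} $\dim(\F)$ is obtained by allowing all subsets of $[0,1]$ in the covers. Constructive dimension is usually defined by gales.

\begin{definition}[Lutz \cite{Lutz}, Hitchcock \cite{Hitchcock}]
An \emph{$s$-gale} is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(w0)+d(w1)=2^sd(w)$ for all $w$. It \emph{succeeds} on $x\in[0,1]$ if it is unbounded on the prefixes of the binary expansion of $x$ (fix either one if there are two). The \emph{constructive dimension} $\cdim(\F)$ is the infimum of those $s$ for which some lower semicomputable $s$-gale succeeds on every $x\in\F$.
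\end{definition}

The next lemma is standard (see \cite{Besicovitch}, \cite{Reimann} and \cite[Chapter~13]{DH}). We include a proof to keep the paper self-contained. Gales play no further role after it.

\begin{lemma}\label{lem:dyadic}
For all $\F\subseteq[0,1]$, $\dim(\F)=\dim_{\Phi_B}(\F)$ and $\cdim(\F)=\cdim_{\Phi_B}(\F)$.
\end{lemma}

\begin{proof}
A set $U$ of positive diameter is covered by at most two dyadic intervals of length less than $2|U|$, and a point lies in dyadic intervals of arbitrarily small length. This gives the first equality.

Let $I_w$ be the dyadic interval of reals having an expansion that begins with $w$. Suppose a lower semicomputable $s$-gale $d$ succeeds on $\F$, and let $t>s$. Since $\sum_{|w|=m}d(w)=2^{sm}d(\lambda)$, the cover $\{I_w:d(w)>2^r\}$ has $t$-cost at most $2^{-r}d(\lambda)\sum_m2^{(s-t)m}$. So $\cdim_{\Phi_B}(\F)\le t$.

Conversely, take an effective $s$-null dyadic cover $(\UU_r)$ with $s$ rational. Add the neighbours of each interval in its level, which at most triples the cost. Now each expansion of each $x\in\F$ has, for every $r$, a prefix $v$ with $I_v\in\UU_r$. The lower semicomputable $s$-gale
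\[
d(w)=2^{s|w|}\sum_{r\in\N}r\sum_{I\in\UU_r}|I|^{s-1}\,|I\cap I_w|
\]
has $d(v)\ge r$ for such $v$. So $\cdim(\F)\le s$.
\end{proof}

\subsection{Faithfulness}

\begin{definition}[\cite{AILT,NPA}]
The family $\Phi_Q$ is \emph{faithful for Hausdorff dimension} if $\dim_{\Phi_Q}(\F)=\dim(\F)$ for all $\F\subseteq[0,1]$. For computable $Q$, it is \emph{faithful for constructive dimension} if $\cdim_{\Phi_Q}(\F)=\cdim(\F)$ for all $\F\subseteq[0,1]$.
\end{definition}

Any Cantor interval $U$ can be replaced by at most two dyadic intervals of length less than $2|U|$, computably so if $Q$ is computable. Also, for $s>1$, the whole of level $k$ has $s$-cost $N_k^{1-s}\le2^{-(s-1)k}$. Therefore
\begin{equation}\label{eq:easy}
\dim(\F)\le\dim_{\Phi_Q}(\F)\le1
\quad\text{and, for computable $Q$,}\quad
\cdim(\F)\le\cdim_{\Phi_Q}(\F)\le1.
\end{equation}

\section{Equivalence of Hausdorff and Constructive Faithfulness}\label{sec:equivalence}

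\subsection{The cost of covering an interval}

Covering an interval of length $2^{-m}$ at level $k$ takes about $\max\{1,2^{-m}N_k\}$ Cantor intervals, each of $t$-cost $N_k^{-t}$. We choose the cheapest level.

\begin{definition}[Covering cost]\label{def:cost}
For a rational $t\in(0,1)$ and an integer $m\ge0$, let
\[
c_t(m)=\min_{k\ge0}\;\max\bigl\{N_k^{-t},\;2^{-m}N_k^{1-t}\bigr\}.
\]
We call $Q$ \emph{economical} if $\sup_m2^{sm}c_t(m)<\infty$ for all rationals $0<s<t<1$.
\end{definition}

We refer to the maximum above as the \emph{$k$-th term}. For $k\ge m$ it equals $2^{-m}N_k^{1-t}$, which increases with $k$. So the minimum is attained at some $k\le m$. If $t=p/q$, the $q$-th powers of the terms are rational. Hence, for computable $Q$, both a minimising $k$ and the integer $\lfloor-\log c_t(m)\rfloor$ can be computed exactly from $m$.

\begin{lemma}\label{lem:cost}
For every rational $t\in(0,1)$ and every $m\ge0$, the following hold.
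\begin{enumerate}
\item[(a)] $c_t(0)=1$ and $\frac12c_t(m)\le c_t(m+1)\le c_t(m)$.
\item[(b)] Each dyadic interval $I$ of length $2^{-m}$ has a finite $\Phi_Q$-cover of $t$-cost at most $3c_t(m)$. If $Q$ is computable, this cover can be computed from $I$.
\item[(c)] If $U\in\Phi_Q$ and $|U|\ge2^{-m}$, then $c_t(m)\le|U|^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $m=0$ the minimum is attained at $k=0$. Increasing $m$ by one multiplies each term by a factor in $[\frac12,1]$.

(b) For a minimising $k$, take the level-$k$ intervals that meet $I$. There are at most $2^{-m}N_k+2\le3\max\{1,2^{-m}N_k\}$ of them.

(c) If $U$ has level $k$, then $2^{-m}N_k\le1$, so the $k$-th term is $N_k^{-t}=|U|^t$.
\end{proof}

\subsection{Faithfulness from covering costs}

We first show that an economical sequence gives both kinds of faithfulness.

\begin{lemma}\label{lem:sufficient}
If $Q$ is economical, then $\Phi_Q$ is faithful for Hausdorff dimension. If $Q$ is also computable, then $\Phi_Q$ is faithful for constructive dimension.
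\end{lemma}

\begin{proof}
Let $0<s<t<1$ be rational and put $C=\sup_m2^{sm}c_t(m)$. In an $s$-null dyadic cover of $\F$, replace each interval $I$ by the cover from Lemma~\ref{lem:cost}(b), whose $t$-cost is at most $3C|I|^s$. We obtain $\Phi_Q$-covers of $\F$ of $t$-cost at most $3C2^{-r}$. They are effective if the original cover is effective and $Q$ is computable.

By Lemma~\ref{lem:dyadic}, $\dim(\F)<s$ thus implies $\dim_{\Phi_Q}(\F)\le t$. For computable $Q$, $\cdim(\F)<s$ likewise implies $\cdim_{\Phi_Q}(\F)\le t$. As $s<t$ are arbitrary rationals in $(0,1)$, the lemma follows from \eqref{eq:easy}.
\end{proof}

For the converse, we use the cost function to decide which binary digits of a point are free.

\begin{lemma}\label{lem:necessary}
Let $0<s<t<1$ be rationals with $\sup_m2^{sm}c_t(m)=\infty$. Then there is a compact set $\F\subseteq[0,1]$ with
\[
\dim(\F)\le s<t\le\dim_{\Phi_Q}(\F).
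\]
If $Q$ is computable, the same set satisfies $\cdim(\F)\le s<t\le\cdim_{\Phi_Q}(\F)$.
\end{lemma}

\begin{proof}
Put $e(m)=\lfloor-\log c_t(m)\rfloor$, so that $c_t(m)\le2^{-e(m)}\le2c_t(m)$. By Lemma~\ref{lem:cost}(a), $e(0)=0$ and $e$ increases in steps of $0$ or $1$. Hence $S=\{i\in\N:e(i)>e(i-1)\}$ has exactly $e(m)$ elements in $\{1,\dots,m\}$. Define
\[
\F=\Bigl\{\sum_{i\in S}b_i2^{-i}\;:\;b_i\in\{0,1\}\Bigr\}.
\]
Each choice of the digits $b_i$ with $i\le m$ determines a dyadic interval of length $2^{-m}$ containing the sum. These $2^{e(m)}$ distinct intervals form a cover $\DD_m$ of $\F$.

\medskip
\noindent\emph{Upper bounds.} The $s$-cost of $\DD_m$ is
\[
2^{e(m)-sm}\le\frac1{2^{sm}c_t(m)},
\]
which takes arbitrarily small values by hypothesis. Given $r$, let $\UU_r=\DD_m$ for the least $m$ with $e(m)-sm\le-r$. This is an $s$-null dyadic cover, so $\dim(\F)\le s$. If $Q$ is computable, then so is $e$. The cover is then effective, and $\cdim(\F)\le s$ by Lemma~\ref{lem:dyadic}.

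\medskip
\noindent\emph{Lower bounds.} Choose $x\in\F$ by tossing an independent fair coin for each $b_i$. The tosses select each member of $\DD_m$ with probability $2^{-e(m)}$. Given $U\in\Phi_Q$, take $m$ with $2^{-m}\le|U|<2^{1-m}$. Then $U$ meets at most three members of $\DD_m$, and if $x\in U$, one of them was selected. By Lemma~\ref{lem:cost}(c),
\begin{equation}\label{eq:mass}
\Pr[x\in U]\le3\cdot2^{-e(m)}\le6c_t(m)\le6|U|^t.
\end{equation}
By the union bound, every $\Phi_Q$-cover of $\F$ has $t$-cost at least $1/6$. So $\F$ has no $t$-null $\Phi_Q$-cover, effective or otherwise, and both lower bounds follow.
\end{proof}

By Lemmas~\ref{lem:sufficient} and~\ref{lem:necessary}, each kind of faithfulness holds exactly when $Q$ is economical. This proves the main theorem.

\begin{theorem}[Nandakumar, Pulari and Akhil \cite{NPA}]\label{thm:equivalence}
For every computable $Q$, the family $\Phi_Q$ is faithful for Hausdorff dimension if and only if it is faithful for constructive dimension.
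\end{theorem}

Note that the proof also yields individual points at which constructive faithfulness fails. There are only countably many effective $t$-null $\Phi_Q$-covers, and by \eqref{eq:mass} each of them covers the random point $x$ with probability $0$. So in Lemma~\ref{lem:necessary}, for computable $Q$, we have $\cdim(\{x\})\le s<t\le\cdim_{\Phi_Q}(\{x\})$ almost surely.

\section{The Log-limit Characterisation of Faithfulness}\label{sec:loglimit}

We now identify the economical sequences. This is a calculation with Definition~\ref{def:cost} alone.

\begin{lemma}\label{lem:arithmetic}
The sequence $Q$ is economical if and only if it satisfies \eqref{eq:loglimit}.
\end{lemma}

\begin{proof}
Assume \eqref{eq:loglimit} and let $0<s<t<1$ be rational. There is a constant $C$ with $n_k\le CN_{k-1}^{t-s}$ for all $k\ge1$. Given $m$, choose $k$ with $N_{k-1}\le2^m<N_k$. Using the $k$-th term,
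\[
c_t(m)\le(2^{-m}N_k)\,N_k^{-t}\le n_k\,2^{-tm}\le C\,2^{(t-s)m}\,2^{-tm}=C\,2^{-sm}.
\]
So $Q$ is economical.

Conversely, assume that $Q$ is economical. Take $t=\frac12$ and a rational $s\in(0,\frac12)$, and put $C=\sup_m2^{sm}c_{1/2}(m)$. Given $k\ge2$, choose $m$ with
\[
2^m\le\sqrt{N_{k-1}N_k}=N_{k-1}\sqrt{n_k}<2^{m+1}.
\]
For $j<k$, the $j$-th term is at least $N_j^{-1/2}\ge N_{k-1}^{-1/2}$. For $j\ge k$, it is at least $2^{-m}N_k^{1/2}\ge N_{k-1}^{-1/2}$. Hence
\[
N_{k-1}^{-1/2}\le c_{1/2}(m)\le C\,2^{-sm}\le2C\,N_{k-1}^{-s}\,n_k^{-s/2}.
\]
Taking logarithms gives $s\log n_k\le(1-2s)\log N_{k-1}+2\log(2C)$, and so
\[
\limsup_{k\to\infty}\frac{\log n_k}{\log N_{k-1}}\le\frac{1-2s}{s}.
\]
Letting $s\to\frac12$ yields \eqref{eq:loglimit}.
\end{proof}

Combining Lemmas~\ref{lem:sufficient}, \ref{lem:necessary} and~\ref{lem:arithmetic}, we obtain both known characterisations.

\begin{theorem}[Albeverio, Ivanenko, Lebid and Torbin \cite{AILT}; Nandakumar, Pulari and Akhil \cite{NPA}]\label{thm:loglimit}
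For every $Q$, the family $\Phi_Q$ is faithful for Hausdorff dimension if and only if \eqref{eq:loglimit} holds. For every computable $Q$, it is faithful for constructive dimension if and only if \eqref{eq:loglimit} holds.
\end{theorem}

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item Our proof uses that Cantor intervals can be located effectively, and that the cost of an interval essentially depends only on its length. Which weaker hypotheses make the two kinds of faithfulness equivalent?

Computability of the diameters, the hypothesis in Conjecture~1 of \cite{NPA}, is not enough by itself. Let $\Phi$ consist of the dyadic intervals of $\R$ translated by a Martin-L\"of random real $\theta$, with their usual indices. This family is faithful for Hausdorff dimension by translation invariance. However, the intervals $[\theta,\theta+2^{-m}]$ give $\cdim_\Phi(\{\theta\})=0$, while $\cdim(\{\theta\})=1$.

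\item Kondratiev, Lebid, Slutskyi and Torbin \cite{KLST} show that \eqref{eq:loglimit} also characterises the faithfulness of $\Phi_Q$ for packing dimension. The corresponding question for constructive strong dimension is raised in \cite{NPA}. Can a packing analogue of $c_t$ treat these two notions together?
\end{enumerate}

\end{document}
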